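# Necessary and sufficient conditions for finite-size scaling, and pointwise size distributions, in branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the size of a Galton-Watson tree stopped at generation $L$. For geometric offspring, Corral, Garcia-Millan, Moloney and Font-Clos obtained the scaling limits of its Laplace transforms from a Brownian first-passage problem. We determine which offspring distributions give such scaling laws. At the critical point, the size of a percolating tree has a nonzero limit under some normalization if and only if the offspring distribution is attracted to a stable law of index $\alpha\in(1,2]$. The limit is the Kolmogorov-Smirnov law exactly when $\alpha=2$, and whenever a limit exists the rescaled probabilities of the individual sizes converge uniformly. For offspring distributions that depend arbitrarily on $L$, we give a necessary and sufficient condition for scaling of the full size distribution, and show that the scaling function determines the limiting branching mechanism. We also prove pointwise scaling laws throughout the critical window, for percolating and non-percolating trees, with no moment required beyond the second.

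## 1. Introduction

The Galton-Watson process [1] describes avalanches and percolation clusters in mean-field theory. Stopping it at generation $L$ gives a finite system in which a cluster either reaches the last generation (it percolates) or dies out earlier. Botet and Płoszajczak [2] found that the size of a critical percolating cluster on the Bethe lattice follows the Kolmogorov-Smirnov law. Font-Clos and Moloney [3] explained this through Brownian excursions. Corral, Garcia-Millan, Moloney and Font-Clos [4] then obtained the limiting Laplace transforms for both kinds of cluster in the whole critical window, and inverted them numerically. Their derivation needs geometric offspring, so that the contour of the tree is a simple random walk.

Several sufficient conditions for scaling are known. Universality was studied in Ref. [5] for the survival probability, and in Ref. [6] by field theory, with all moments finite. At the critical point, Pakes [7] proved convergence in law of the size of a percolating tree with finite offspring variance. For stable offspring this follows from the conditional invariance principle of Ref. [8]. Limits of general sequences of processes and trees are treated in Refs. [9–11].

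Less is known about necessity and about individual probabilities. The converse theorems of Grimvall [9] and Slack [12] start from the generation sizes, not from the cluster size. A local limit theorem relating size and height was proved by Flajolet, Gao, Odlyzko and Richmond [13] for simple families of trees, which corresponds to assuming an exponential moment.

Here we address both questions. In Sec. 2 we show, with no assumption on the offspring, that the classical sufficient condition is also necessary (Theorem 1). In Sec. 3 we pass from Laplace transforms to the probability of each size (Theorem 2). In Sec. 4 we find all critical offspring distributions for which percolating clusters have a scaling limit (Theorem 3). The statements that only assert convergence in law under known sufficient conditions are not new, and we rederive them briefly. To our knowledge, the two converses, the uniqueness statement and the local limit theorem in this generality are new.

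## 2. Laplace transforms via the branching mechanism

Let $\xi$ be the number of offspring, with generating function $f$ and mean $m\le\infty$. Let $Z_k$ be the size of generation $k$, with $Z_0=1$, and put
$$S_k=Z_0+\dots+Z_k,\qquad Q_k=\mathbb P(Z_k>0).$$
The cluster size is $S=S_L$. (This counts one more generation than Ref. [4], which does not affect the limits.) We write $S_{perc}$ for $S$ conditioned on $Z_L>0$, and $S_\infty$ for the size of the unstopped tree.

For $|z|\le1$ define
$$G_k=\mathbb E\,z^{S_k},\qquad H_k=\mathbb E[z^{S_k};Z_k=0],\qquad T=\mathbb E[z^{S_\infty};S_\infty<\infty].$$
Both $G_k$ and $H_k$ obey
$$y_{k+1}=zf(y_k),\tag{1}$$
with $G_0=z$ and $H_0=0$, and $T$ is a fixed point of this recursion. Below, $c$ and $C$ denote positive constants independent of $L$, which may change from line to line.

### 2.1 Continuum limit

In Secs. 2 and 3 the law of $\xi$ may depend on $L$. Take any sequence $A=A_L\to\infty$ and put $N=LA$. The scale $1/A$ will be the probability of a large cluster, and $N$ its size. Define
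$$\psi_L(x)=N\left[f(1-x/A)-1+x/A\right],\qquad 0\le x\le A.\tag{2}$$
Then $\psi_L(0)=0$ and $(-1)^j\psi_L^{(j)}\ge0$ for $j\ge2$. With $z=e^{-\lambda/N}$ and $Y_k=A(1-y_k)$, Eq. (1) becomes
$$Y_{k+1}-Y_k=(1-z)(A-Y_k)-\frac zL\,\psi_L(Y_k).\tag{3}$$

A *mechanism* is a continuous function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, $\psi'(0)$ finite, and $\psi''$ completely monotone on $(0,\infty)$. Equivalently, $\mathbb E e^{-xX_t}=e^{t\psi(x)}$ for an integrable Lévy process $X$ without negative jumps. A mechanism is convex, locally Lipschitz, and analytic on $(0,\infty)$.

We write $\psi_L\to\psi$ for pointwise convergence, which is locally uniform by convexity. If $W_n$ is a sum of $n$ independent copies of $\xi-1$, then
$$\mathbb E e^{-xW_n/A}=\left[1+N^{-1}e^{x/A}\,\psi_L\big(A-Ae^{-x/A}\big)\right]^n .$$
Thus $\psi_L\to\psi$ implies $W_n/A\to X_t$ in law when $n/N\to t$. Conversely, convergence in law of $W_N/A$ to $X_1$ implies $\psi_L\to\psi$ [9].

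If $\psi_L\to\psi$, the right side of Eq. (3) is $[\lambda-\psi(Y_k)+o(1)]/L$, uniformly for bounded $Y_k$. This is an Euler scheme for
$$\dot y=\lambda-\psi(y).\tag{4}$$
By Gronwall's inequality, $Y_{\lfloor tL\rfloor}$ converges to the solution of Eq. (4) whenever its initial value converges. In particular, $A(1-G_L)$ tends to the value $u(\lambda)$ at time 1 of the solution started at 0. For $\lambda>0$ we have $\psi<\lambda$ on $[0,u(\lambda)]$ and
$$\int_0^{u(\lambda)}\frac{dx}{\lambda-\psi(x)}=1.\tag{5}$$
The function $u$ is continuous. If $\psi(x)\ge-Cx$, then $0<u(\lambda)\le e^C\lambda$.

### 2.2 Entire distribution: a necessary and sufficient condition

**Theorem 1.** *Let the offspring distributions be arbitrary, and let $A\to\infty$ and $N=LA$. The following are equivalent.*

1. *For every $\lambda>0$, $A(1-\mathbb E e^{-\lambda S/N})$ converges to a limit $u(\lambda)$, with $0<u(\lambda)\le B\lambda$ for some constant $B$.*
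2. *$\psi_L$ converges to a mechanism $\psi$.*

*In that case $u$ is given by Eq. (5). Different mechanisms give different functions $u$.*

We have just shown that 2 implies 1. Assume 1, and put $U_k=A(1-G_k)$. We show that the sequence $\psi_L$ is relatively compact.

Since $U_k$ increases with $k$, Eq. (3) gives $z\psi_L(U_L)\le\lambda$. Take $\lambda=1$ and $x_0=u(1)/2$. By convexity, $\psi_L\le2$ on $[0,x_0]$ for large $L$.

For a lower bound, choose $M>0$ with $(e^M-1)/M>B$. Suppose that $\psi_L(x)\le-Mx$ for some $x>0$ and infinitely many $L$. For these $L$, convexity gives $\psi_L(y)\le-My$ on $[0,x]$. If $\lambda<x/B$, then eventually $U_k\le x$ for all $k\le L$, so that
$$U_{k+1}-U_k\ge[\lambda+MU_k-o(1)]/L .$$
Hence $u(\lambda)\ge\lambda(e^M-1)/M>B\lambda$, a contradiction. Therefore $\liminf\psi_L(x)\ge-Mx$ for every $x>0$.

It follows that $\psi_L$ is bounded at each point of $(0,x_0]$, so $\psi_L'$ is bounded at $x_0/3$ and at $2x_0/3$. Being increasing and concave, $\psi_L'$ is then bounded on each compact subset of $[x_0/3,\infty)$. Every subsequence thus has a further subsequence converging to a convex function $\psi$, with $-Mx\le\psi(x)\le x\psi(1)$ on $[0,1]$. The alternating signs of the finite differences of order at least two pass to the limit, so $\psi$ is a mechanism by Bernstein's theorem.

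By Sec. 2.1, each such limit satisfies Eq. (5) with the given $u$. It only remains to prove the last assertion of the theorem.

### 2.3 The scaling function determines the mechanism

Suppose that $\psi_1$ and $\psi_2$ give the same $u$. Choose $C>0$ with $\psi_i(x)\ge-Cx$, and put $\eta=1/(1+Ce^C)$. On $[0,u(\lambda)]$ we have $0<\lambda-\psi_i\le\lambda/\eta$. Define
$$I(x)=\int_0^x[\psi_1(y)-\psi_2(y)]\,y^{\eta-2}\,dy,\qquad w_\lambda(x)=\frac{x^{2-\eta}}{[\lambda-\psi_1(x)][\lambda-\psi_2(x)]}.$$
The integral converges because $\psi_i(y)=O(y)$.

The weight $w_\lambda$ vanishes at 0 and is strictly increasing on $[0,u(\lambda)]$. Indeed, $x\psi_i'\ge\psi_i$ by convexity, and so
$$\frac{xw_\lambda'}{w_\lambda}=2-\eta+\sum_{i=1}^2\frac{x\psi_i'}{\lambda-\psi_i}\ \ge\ -\eta+\sum_{i=1}^2\frac{\lambda}{\lambda-\psi_i}\ \ge\ \eta .$$

Subtracting the two versions of Eq. (5) gives $\int_0^{u(\lambda)}w_\lambda\,dI=0$. After integration by parts,
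$$I(u(\lambda))=\frac1{w_\lambda(u(\lambda))}\int_0^{u(\lambda)}I(x)\,w_\lambda'(x)\,dx .\tag{6}$$
Every point of $(0,u(1)]$ is of the form $u(\lambda)$. By Eq. (6), the value of $I$ at such a point is an average of its earlier values. If $|I|$ had a positive maximum on $[0,u(1)]$, this would fail at the first point where the maximum is attained.

So $I=0$ on this interval. Hence $\psi_1=\psi_2$ there, and everywhere by analyticity. This proves Theorem 1. ∎

### 2.4 Percolating and non-percolating clusters

Let $\psi_L\to\psi$. Assume Grey's condition, namely that $\psi$ is eventually positive and $\int^\infty dx/\psi(x)<\infty$. For $\lambda\ge0$, let $\Phi(\lambda)$ be the largest root of $\psi=\lambda$. Define $v_t(\lambda)>\Phi(\lambda)$ by
$$\int_{v_t(\lambda)}^\infty\frac{dx}{\psi(x)-\lambda}=t,\qquad v=v_1.\tag{7}$$
This is the increasing limit of the solutions of Eq. (4) as their starting point tends to infinity. We claim that
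$$A\big[1-H_L(e^{-\lambda/N})\big]\to v(\lambda)\quad\text{for all }\lambda\ge0\tag{8}$$
if and only if $AQ_L\to v(0)$, and that both are equivalent to the survival condition of Ref. [10]:
$$\limsup_{L\to\infty} AQ_{\lfloor tL\rfloor}<\infty\quad\text{for every }t\in(0,1).\tag{9}$$

Put $V_k=A(1-H_k)$. The recursion preserves order and $V_0=A\to\infty$, so $\liminf V_L\ge v(\lambda)$. Under Eq. (9), $V_k\le AQ_k+U_k$ is bounded at $k=\lfloor tL\rfloor$. Hence $\limsup V_L\le v_{1-t}(\lambda)$, and $t\to0$ gives Eq. (8).

The case $\lambda=0$ of Eq. (8) is $AQ_L\to v(0)$. Finally, if Eq. (9) fails for some $t$, the same lower bound gives $\limsup AQ_L\ge v_{1-t}(0)>v(0)$. This proves the claim.

When these conditions hold,
$$\mathbb E\,e^{-\lambda S_{perc}/N}\to\frac{v(\lambda)-u(\lambda)}{v(0)}.\tag{10}$$

### 2.5 Brownian case

For $\psi(x)=x^2-2P_ex$, with $P_e$ the Péclet number and $R=\sqrt{P_e^2+\lambda}$, Eqs. (5) and (7) give
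$$v=P_e+\frac R{\tanh R},\qquad v-u=\frac{R^2}{\sinh R\,(R\cosh R-P_e\sinh R)}.\tag{11}$$
These are the expressions of Ref. [4], where $A=L$.

By Theorem 1, the Brownian formula for $u$ holds if and only if $W_N/A$ tends in law to a normal variable with mean $2P_e$ and variance 2. The two formulas in Eq. (11) hold together if and only if, in addition, $AQ_L\to P_ee^{P_e}/\sinh P_e$.

At $P_e=0$ the limit in Eq. (10) is $2\sqrt\lambda/\sinh(2\sqrt\lambda)$. As in Refs. [2–4], we call the corresponding distribution, up to scale, the Kolmogorov-Smirnov law.

## 3. Finite-size scaling for the distributions

### 3.1 Pointwise scaling laws

Convergence of Laplace transforms does not control the probability of a given size. For that we need an arithmetic condition. Suppose that $\xi$ takes values in $d\mathbb Z$ for a fixed integer $d\ge1$, and that for some $\varepsilon\in(0,1)$ and all large $L$,
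$$m\le1+\frac1{\varepsilon L},\qquad A\ge L^\varepsilon,\qquad N\big(1-|f(e^{i\theta})|\big)\ge\varepsilon\,(A|\theta|)^{1+\varepsilon}\ \ \text{for }\frac1A\le|\theta|\le\frac\pi d.\tag{12}$$
Appendix B verifies these conditions for finite-variance and for stable offspring. All finite cluster sizes lie in $1+d\mathbb Z$.

**Theorem 2.** *Assume that $\psi_L$ converges to a mechanism $\psi$ and that Eq. (12) holds. Then Grey's condition and Eq. (9) hold. The functions*
$$v-u,\qquad v-\Phi,\qquad\psi(v)-\lambda$$
*are the Laplace transforms of bounded, smooth, nonnegative functions $F_{perc}$, $F_{cut}$ and $F_h$, respectively, which vanish at the origin. With $t=n/N$, uniformly over all positive $n\in1+d\mathbb Z$,*
$$\mathbb P(S=n,\ Z_L>0)=\frac d{AN}\,[F_{perc}(t)+o(1)],\tag{13}$$
$$\mathbb P(S=n,\ Z_L=0)=\mathbb P(S_\infty=n)-\frac d{AN}\,[F_{cut}(t)+o(1)],\tag{14}$$
$$\mathbb P(S_\infty=n,\ Z_L>0,\ Z_{L+1}=0)=\frac d{N^2}\,[F_h(t)+o(1)].\tag{15}$$
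*Moreover, $X_t$ has a continuous density $p_t$. For every $t_0>0$, uniformly over those $n$ with $t\ge t_0$,*
$$\mathbb P(S_\infty=n)=\frac d{AN}\,[F_\infty(t)+o(1)],\qquad F_\infty(t)=\frac{p_t(0)}t.\tag{16}$$

The scaling function for all clusters is therefore $F=F_\infty-F_{cut}+F_{perc}$.

The proof rests on two estimates derived in Appendix A. There are constants $K,\delta>0$ such that, for large $L$,
$$\psi_L(x)\ge c\,x^{1+\varepsilon}\qquad\text{for }K\le x\le A,\tag{17}$$
$$1+A\big(1-|T(e^{i\theta})|\big)\ge c\,|N\theta|^\delta\qquad\text{for }|\theta|\le\pi/d.\tag{18}$$

### 3.2 Convergence in law

Equation (17) implies Grey's condition. At $\lambda=0$ we have $V_k=AQ_k$ and $V_{k+1}=V_k-\psi_L(V_k)/L$. As long as $V_k\ge K$, this gives $V_{k+1}^{-\varepsilon}\ge V_k^{-\varepsilon}+c/L$. Since $Q_k$ is nonincreasing,
$$AQ_k\le\max\{K,(ck/L)^{-1/\varepsilon}\},$$
which proves Eq. (9), and hence Eq. (8).

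Next, $A[1-T(e^{-\lambda/N})]$ is a fixed point of Eq. (3) and is at most $V_L$. Its limit points therefore solve $\psi=\lambda$, so for $\lambda>0$ it tends to $\Phi(\lambda)$. The same holds for $\lambda=0$, because it is then the largest zero of $\psi_L$, while $\psi<0$ on $(0,\Phi(0))$.

Now consider
$$\Gamma_{perc}=A(G_L-H_L),\qquad\Gamma_{cut}=A(T-H_L),\qquad\Gamma_h=N(H_{L+1}-H_L).$$
These are generating functions of finite positive measures on $1+d\mathbb Z$. At $z=e^{-\lambda/N}$ they tend to $v-u$, $v-\Phi$ and $\psi(v)-\lambda$, the last by Eq. (3). This includes $\lambda=0$, where the limits are continuous. By the continuity theorem, the measures converge weakly once sizes are divided by $N$. Hence each $\Gamma(e^{i\omega/N})$ converges, for real $\omega$, to the Fourier transform of the limiting measure.

### 3.3 Decay of the characteristic functions

As in the analysis of tree heights by Flajolet and Odlyzko [14], we use the attraction of the recursion (1) to its fixed point. We only work on the unit circle, so no exponential moment is needed.

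Let $z=e^{i\theta}$ with $|\theta|\le\pi/d$. Put $x=A(1-|T|)$ and $l=\lfloor L/2\rfloor$. For $k\ge l$, positivity of the coefficients gives
$$|G_k-H_k|\le Q_l,\qquad|T-H_k|\le Q_l,\qquad|H_{k+1}-H_k|\le Q_k-Q_{k+1}=\frac{\psi_L(AQ_k)}N.\tag{19}$$
The first two bounds are $O(1/A)$ and the third is $O(1/N)$.

Suppose that $x\ge\max(2K,4AQ_l)$. Then $T$ and all $G_k,H_k$ with $k\ge l$ lie in the disc $|y|\le\rho$, where $\rho=1-x/(2A)$. On this disc, convexity and Eq. (17) give
$$|f'(y)|\le f'(\rho)\le\frac{1-f(\rho)}{1-\rho}=1-\frac{2\psi_L(x/2)}{Lx}\le1-\frac{c\,x^\varepsilon}L .$$
Between steps $l$ and $L$, each of the three differences in Eq. (19) therefore shrinks by a factor $e^{-cx^\varepsilon}$.

For smaller $x$, which is bounded, we use Eq. (19) alone. Together with Eq. (18), this shows that each of the three generating functions satisfies
$$|\Gamma(e^{i\omega/N})|\le C\exp\big(-c|\omega|^{\varepsilon\delta}\big),\qquad|\omega|\le\pi N/d.\tag{20}$$

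### 3.4 Inversion

The limiting Fourier transforms also obey Eq. (20). The limiting measures thus have bounded smooth densities on the real line, which vanish for $t\le0$. For $n\in1+d\mathbb Z$,
$$\frac Nd\,[z^n]\,\Gamma=\frac1{2\pi}\int_{|\omega|\le\pi N/d}\Gamma(e^{i\omega/N})\,e^{-i\omega t}\,d\omega .$$
By dominated convergence, $\Gamma(e^{i\omega/N})\mathbf 1_{|\omega|\le\pi N/d}$ converges in $L^1(d\omega)$. This proves Eqs. (13)–(15), uniformly in $n$.

For Eq. (16) we use the Otter-Dwass formula $\mathbb P(S_\infty=n)=\mathbb P(W_n=-1)/n$ [15] and Gnedenko's argument. We have
$$\frac Ad\,\mathbb P(W_n=-1)=\frac1{2\pi}\int_{|\omega|\le\pi A/d}\mathbb E\,e^{i\omega(W_n+1)/A}\,d\omega .$$
By Eq. (12), the integrand has modulus at most $\exp(-\varepsilon t_0|\omega|^{1+\varepsilon})$ for $|\omega|\ge1$. If $n/N$ tends to a finite $t\ge t_0$, the right side therefore tends to $p_t(0)$, which is continuous and bounded for $t\ge t_0$. If $n/N\to\infty$, both $AN\,\mathbb P(S_\infty=n)$ and $F_\infty(n/N)$ tend to zero. This proves Theorem 2. ∎

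### 3.5 Finite variance

Suppose that $\xi\in d\mathbb Z$ converges in law, together with its second moment, to a variable with variance $\sigma^2\in(0,\infty)$ whose support has greatest common divisor $d$. Suppose also that $L(m-1)\to2P_e$.

By Appendix B, Theorem 2 applies with $A=\sigma^2L/2$ and the Brownian functions (11). In particular,
$$\mathbb P(S=n)=\frac{4d}{\sigma^4L^3}\left[F\Big(\frac{2n}{\sigma^2L^2}\Big)+o(1)\right],\tag{21}$$
uniformly over $n\in1+d\mathbb Z$ with $n\ge cL^2$. The scaling laws for the size distributions in Ref. [4] are the geometric case, with $\sigma^2=2$ and $d=1$.

## 4. Critical point

### 4.1 All possible order-parameter distributions

From now on the law of $\xi$ is fixed, with $m=1$ and $\mathbb P(\xi=1)<1$. Let $d$ be the greatest common divisor of its support, and put
$$\chi(x)=f(1-x)-1+x .$$
Since $\chi''$ is nonincreasing and $\chi(0)=\chi'(0)=0$, the ratio $\chi(x)/x^2$ is nonincreasing.

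We use the following standard facts [16, 17]. The law of $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$ if and only if $\chi$ is regularly varying at 0 with index $\alpha$. In that case $\chi(x)$ is of the same order as $x^2\,\mathbb E[\xi^2;\xi\le1/x]$. The case $\alpha=2$ means that $\mathbb E[\xi^2;\xi\le y]$ is slowly varying as $y\to\infty$.

In the next statement nothing is assumed about the normalization.

**Theorem 3.** *The following are equivalent.*

1. *For some constants $N_L>0$, $S_{perc}/N_L$ converges in law to a finite random variable that is not almost surely zero.*
2. *The law of $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$.*
3. *There are constants $N_L\to\infty$ and a continuous probability density $q$ such that*
$$\sup_{n\in1+d\mathbb Z}\Big|\frac{N_L}d\,\mathbb P(S_{perc}=n)-q(n/N_L)\Big|\to0 .$$

*In that case, define $A$ by $LA\,\chi(1/A)=1$. Then Theorem 2 applies with $\psi(x)=x^\alpha$, and one may take $N_L=LA$ and $q=F_{perc}/v(0)$. The limit is the Kolmogorov-Smirnov law if and only if $\alpha=2$.*

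Assume 2. Then $\psi_L(x)=\chi(x/A)/\chi(1/A)\to x^\alpha$, and Eq. (12) holds by Appendix B. So Eq. (13) gives 3. Statement 3 implies 1 by Riemann summation.

For $\alpha=2$ the limit was identified in Sec. 2.5. For $\alpha<2$, the function $v$ is smooth at $\lambda=0$ by Eq. (7), whereas Eq. (4) gives
$$u(\lambda)=\lambda-\frac{\lambda^\alpha}{\alpha+1}+o(\lambda^\alpha).$$
The limit in Eq. (10) then has infinite variance, so it is not the Kolmogorov-Smirnov law. A different normalization can only rescale the limit.

The next three subsections prove that 1 implies 2.

### 4.2 Adding one generation

For $s\ge0$, evaluate the generating functions at $z=e^{-s}$ and write
$$g_k=1-G_k,\qquad h_k=1-H_k,\qquad\varphi(s)=1-T .$$
Then $g_k\le\varphi\le h_k$ and $h_k-g_k\le Q_k\le h_k$. Put $b(x)=-\log f'(1-x)$ and
$$\beta(s)=s+b(\varphi(s)).$$
Both $b$ and $\beta$ are increasing and tend to zero at the origin.

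The equation $T=e^{-s}f(T)$ and its derivative give, as $s\to0$,
$$\chi(\varphi(s))\sim s,\qquad\varphi'(s)=\frac{T}{1-e^{-\beta(s)}}\sim\frac1{\beta(s)}.\tag{22}$$
Since $\chi(x)/x^2$ is nonincreasing and $\varphi$ is concave, for each $\kappa>1$ we have
$$\sqrt\kappa-o(1)\le\frac{\varphi(\kappa s)}{\varphi(s)}\le\kappa\qquad(s\to0).\tag{23}$$

It suffices to prove that $\beta$ is regularly varying at 0 with some index $\gamma>0$. Indeed, Eq. (22) and Karamata's theorem then show that $\varphi$ is regularly varying with index $1-\gamma$. Equation (23) forces $\gamma\le1/2$. The asymptotic inverse $\chi$ of $\varphi$ is then regularly varying with index $1/(1-\gamma)\in(1,2]$.

To relate $\beta$ to percolating clusters, let
$$\Lambda_k(s)=-\log\mathbb E[e^{-sS_k}\mid Z_k>0]=-\log\frac{h_k-g_k}{Q_k},\qquad a_k=\Lambda_{k+1}-\Lambda_k .$$
By Eq. (1), $e^{-a_k}$ is a constant multiple of $z[f(G_k)-f(H_k)]/(G_k-H_k)$, which is a power series in $z$ with nonnegative coefficients. (This is the analytic form of Geiger's decomposition [18].) Hence $a_k$ is nondecreasing and concave, with $a_k(0)=0$.

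By the mean value theorem,
$$a_k(s)=s+b(x_k)-\log\frac{Q_k}{Q_{k+1}}\qquad\text{for some }x_k\in(g_k,h_k).\tag{24}$$
Since $x_k\le\varphi(s)+Q_k$, we have $a_k(s)\to0$ when $k\to\infty$ and $s\to0$.

### 4.3 Doubling the size scale

Assume statement 1. Then $\Lambda_L(\lambda/N_L)\to\Lambda(\lambda)$ locally uniformly on $[0,\infty)$. The limit is continuous, strictly increasing, zero at the origin, and analytic on $(0,\infty)$.

We have $N_L\to\infty$ because $S_{perc}>L$. Since $a_L(1/N_L)\to0$, also $\Lambda_{L+1}(1/N_L)\to\Lambda(1)$. Strict monotonicity of $\Lambda$ then gives $N_{L+1}/N_L\to1$.

For $r>1$, let $L_r$ be the first $k>L$ with $N_k\ge rN_L$. Then $N_{L_r}/N_L\to r$, and therefore
$$D_L(\lambda):=\sum_{k=L}^{L_2-1}a_k(\lambda/N_L)\ \longrightarrow\ D(\lambda):=\Lambda(2\lambda)-\Lambda(\lambda).$$
The function $D$ is concave, nondecreasing and positive on $(0,\infty)$, with $D(0+)=0$. Being analytic, it is strictly increasing. Also $\Lambda(2^j)\ge jD(1)$, so $\Lambda(\lambda)\to\infty$ as $\lambda\to\infty$.

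We compare $D_L$ with
$$\beta_L(\lambda)=(L_2-L)\,\beta(\lambda/N_L)-c_L,\qquad c_L=\log(Q_L/Q_{L_2})\ge0 .$$
For $s=\lambda/N_L$ and all $k\ge L$, the inequalities $h_k\ge Q_k$, $\Lambda_k\ge\Lambda_L$ and $h_k\ge\varphi$ give
$$\frac{h_k-g_k}{h_k}\le\min\Big\{e^{-\Lambda_L(s)},\ \frac{Q_L}{\varphi(s)}\Big\}.\tag{25}$$

Fix $\kappa>1$, and suppose that the right side is at most $1-\kappa^{-1/3}$. Both $x_k$ and $\varphi(s)$ lie in $[g_k,h_k]$, so their ratio lies in $[\kappa^{-1/3},\kappa^{1/3}]$. For large $L$, Eq. (23) then gives $\varphi(s/\kappa)\le x_k\le\varphi(\kappa s)$. Summing Eq. (24), we obtain
$$\beta_L(\lambda/\kappa)\le D_L(\lambda)\le\beta_L(\kappa\lambda).$$

This has two consequences. The first bound in Eq. (25) shows that, for every $\kappa>1$ and all sufficiently large $\lambda$,
$$D(\lambda/\kappa)\le\liminf_{L\to\infty}\beta_L(\lambda)\le\limsup_{L\to\infty}\beta_L(\lambda)\le D(\kappa\lambda).\tag{26}$$
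The second bound, with Eq. (23) and $\kappa\to1$, shows that
$$\beta_L\to D\ \text{ on }(0,\infty)\quad\text{along any sequence of }L\text{ with }\frac{Q_L}{\varphi(1/N_L)}\to0.\tag{27}$$

Both statements remain valid if the argument of $\beta_L$ only tends to $\lambda$, because $\beta_L$ is monotone and $D$ is continuous. Furthermore, for fixed $\lambda$ and $s\to0$ we can choose $L=L(s)\to\infty$ with $sN_L\to\lambda$. Thus Eq. (26) controls $\beta(s)$ for all small $s$.

### 4.4 Regular variation

**Case 1: $c_L$ is bounded, say by $C$.** For $r>1$, let $\rho_-(r)$ and $\rho_+(r)$ be the lower and upper limits of $\beta(rs)/\beta(s)$ as $s\to0$. For $s=\lambda/N_L$,
$$\frac{\beta(rs)}{\beta(s)}-1=\frac{\beta_L(r\lambda)-\beta_L(\lambda)}{\beta_L(\lambda)+c_L}.$$
So Eq. (26) gives, for $1<\kappa<\sqrt r$ and all large $\lambda$,
$$0<\frac{D(r\lambda/\kappa)-D(\kappa\lambda)}{D(\kappa\lambda)+C}\le\rho_-(r)-1\le\rho_+(r)-1\le\frac{D(\kappa r\lambda)-D(\lambda/\kappa)}{D(\lambda/\kappa)}.\tag{28}$$

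If $D$ were bounded, the last member would tend to zero as $\lambda\to\infty$, contradicting $\rho_-(r)>1$. Hence $D(\lambda)\to\infty$. Concavity gives $D(\kappa\lambda)\le\kappa D(\lambda)$, so letting $\lambda\to\infty$ in Eq. (28) yields
$$\kappa^{-2}\limsup_{\lambda\to\infty}\frac{D(r\lambda)}{D(\lambda)}\le\rho_-(r)\le\rho_+(r)\le\kappa^2\liminf_{\lambda\to\infty}\frac{D(r\lambda)}{D(\lambda)}.$$
Letting $\kappa\to1$, we find $\rho_-(r)=\rho_+(r)\in(1,r]$. Thus $\beta$ is regularly varying with positive index.

**Case 2: $c_L\to\infty$ along a subsequence.** We have
$$Q_L\big(1-e^{-\Lambda_L(s)}\big)=Q_L-h_L+g_L\le\varphi(s),$$
so $Q_L=O(\varphi(1/N_L))$. By Eq. (23), $Q_{L_2}/\varphi(1/N_{L_2})=O(e^{-c_L})$. A sequence of the kind required in Eq. (27) therefore exists.

Let $L$ now run through such a sequence, and fix $r>1$. The sequence $L_r$ is of the same kind, by Eq. (23) and the monotonicity of $Q_k$. Hence
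$$\beta_L(\lambda)\to D(\lambda),\qquad\beta_{L_r}(\lambda N_{L_r}/N_L)\to D(r\lambda).$$
Both left sides are affine functions of the same quantity $\beta(\lambda/N_L)$. Since $D$ is not constant, $D(r\lambda)$ is an affine function of $D(\lambda)$. Its constant term vanishes because $D(0+)=0$. So $D(r\lambda)/D(\lambda)$ depends only on $r$, which forces $D(\lambda)=D(1)\lambda^\gamma$ with $\gamma>0$.

Put $\Delta(s)=\beta(2s)-\beta(s)$. For $s=\lambda/N_L$,
$$\frac{\Delta(rs)}{\Delta(s)}=\frac{\beta_L(2r\lambda)-\beta_L(r\lambda)}{\beta_L(2\lambda)-\beta_L(\lambda)}.$$
Apply Eq. (26) to the four terms. As $D$ is a power, the resulting bounds do not depend on $\lambda$, and both tend to $r^\gamma$ as $\kappa\to1$. Thus $\Delta(rs)/\Delta(s)\to r^\gamma$ as $s\to0$.

Finally, $\beta(s)=\sum_{j\ge1}\Delta(2^{-j}s)$, and termwise comparison gives $\beta(rs)/\beta(s)\to r^\gamma$. This completes the proof of Theorem 3. ∎

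### 4.5 Distribution of sizes and heights

Under the conditions of Theorem 3, $F_\infty(t)=p_1(0)\,t^{-1-1/\alpha}$ with $p_1(0)>0$. We note three consequences.

First, the Kolmogorov-Smirnov law does not require finite variance. If $\mathbb P(\xi=k)\sim c\,k^{-3}$, it holds pointwise with $N_L\sim(c/2)L^2\log L$.

Second, the bump reported in Ref. [4] occurs for every $\alpha\in(1,2]$. The functions $F_{perc}$ and $F_{cut}$ have the same integral $v(0)$, but they differ because $u<\Phi$ for $\lambda>0$. So $F/F_\infty$ exceeds 1 on some interval, although it tends to 1 as $t\to0$. The critical scaling function is therefore never the infinite-system power law times a nonincreasing cutoff.

Third, dividing Eq. (15) by Eq. (16) gives a local limit theorem for the height of a tree of given size:
$$\mathbb P(\text{height}=L\mid S_\infty=n)=\frac1L\left[\frac{F_h(t)}{F_\infty(t)}+o(1)\right],\qquad t=\frac n{LA}.$$
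This is uniform over $n\in1+d\mathbb Z$ with $t$ in a compact subset of $(0,\infty)$. In this central range it extends the local law of Ref. [13] to every finite-variance or stable offspring distribution.

## 5. Summary and conclusions

The Brownian scaling functions of Ref. [4] describe one member of a family indexed by branching mechanisms. The limiting Laplace transform of the cluster size identifies the member uniquely. In particular, the Brownian transform appears exactly when the offspring obey a central limit theorem.

At the critical point the classification is complete. Percolating clusters have a scaling limit only for offspring attracted to a stable law of index $\alpha\in(1,2]$, and in that case scaling holds for each individual size. Pointwise scaling also holds across the critical window under Eq. (12), which covers the finite-variance families of Sec. 3.5.

Some questions are left open. The errors in Theorem 2 are additive, so the theorem gives no relative accuracy for $n\gg N$. Theorem 1 excludes limits $u$ with infinite slope at the origin. The converse based on percolating clusters alone is proved for a fixed critical law, and not for laws that vary with $L$.

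## Appendix A

We prove Eqs. (17) and (18). Since $L(1-m)=\psi_L'(0)\le\psi_L(1)$, Eq. (12) gives $L|m-1|\le C$. Let $\mu(t)=\min(t,t^2)$ and
$$J(x)=N\,\mathbb E[\mu(\xi x/A);\ \xi\ge2].$$

Consider the identity
$$(1-y)^k-1+ky=y\sum_{j=0}^{k-1}\big[1-(1-y)^j\big].$$
This quantity vanishes for $k=0,1$. For $k\ge2$, its modulus is at most $2\mu(k|y|)$ when $|1-y|\le1$. For $k\ge2$ and $0\le y\le1$ it is at least $\mu(ky)/8$, because $1-(1-y)^j\ge\frac12\min(1,jy)$.

Extend Eq. (2) to complex $w$ with $|1-w/A|\le1$. Averaging over $k=\xi$ gives
$$|\psi_L(w)|\le2J(|w|)+C|w|,\qquad\psi_L(x)\ge\tfrac18J(x)-Cx\quad(0\le x\le A).\tag{A1}$$
In particular $J(1)\le C$. Since $J$ is nondecreasing and $J(x)\le x^2J(1)$ for $x\ge1$,
$$J(x)\le C(1+x)^2,\qquad|\psi_L(w)|\le C(1+|w|)^2.\tag{A2}$$

**Proof of Eq. (17).** Let $1\le x\le A/d$ and $y=x/A$. From Eq. (12) and $1-\cos t\le\mu(t)$ for $t\ge0$,
$$\varepsilon x^{1+\varepsilon}\le N\,\mathbb E[1-\cos(y(\xi-1))]\le Ny^2\,\mathbb P(\xi=0)+J(x).$$
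Now $\mathbb P(\xi=0)=\mathbb E[\xi-1;\xi\ge2]+1-m$, and $\xi y^2\le\mu(\xi y)$. The right side is therefore at most $2J(x)+Cx$.

By Eq. (A1), $\psi_L(x)\ge(\varepsilon/16)\,x^{1+\varepsilon}-Cx$. This proves Eq. (17) for $K\le x\le A/d$, with $K$ large. It extends to $x\le A$, with a smaller constant, because $\psi_L(x)/x$ is nondecreasing.

**Proof of Eq. (18).** Put $z=e^{i\theta}$, $r=|T(z)|$ and $x=A(1-r)$. If $r<1/2$, then
$$N|\theta|\le\pi A^{1+1/\varepsilon}\le C(1+x)^{1+1/\varepsilon}.$$

Suppose now that $r\ge1/2$. Multiply $z$ and $T$ by the same $d$-th root of unity, chosen so that the new values $\tilde z$ and $\tilde T=re^{i\vartheta}$ have $|\vartheta|\le\pi/d$. We still have $\tilde T=\tilde zf(\tilde T)$, and $|1-\tilde z|\ge|1-z|\ge2|\theta|/\pi$.

Let $k_0=A/(1+x)$, which exceeds 1 for large $L$. Since $k_0(1-r)\le1$, we have $r^{k_0}\ge1/4$. With $\xi'$ an independent copy of $\xi$,
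$$f(r)^2-|f(\tilde T)|^2=\mathbb E\big[r^{\xi+\xi'}\big(1-\cos(\vartheta(\xi-\xi'))\big)\big]\ge\tfrac1{16}\big[1-|f(e^{i\vartheta})|^2-4\,\mathbb P(\xi>k_0)\big].$$
As $|f(\tilde T)|=r$, the left side equals $(f(r)+r)\,\psi_L(x)/N$. Also $N\,\mathbb P(\xi>k_0)\le J(1+x)$. By Eq. (A2),
$$N\big(1-|f(e^{i\vartheta})|\big)\le C(1+x)^2 .$$

Equation (12) now gives $A|\vartheta|\le C(1+x)^2$. So $w=A(1-\tilde T)$ satisfies $|w|\le x+A|\vartheta|\le C(1+x)^2$. Using Eq. (A2) once more,
$$\frac{N|\theta|}\pi\le Nr\,|1-\tilde z|=N\,|f(\tilde T)-\tilde T|=|\psi_L(w)|\le C(1+x)^4 .$$
Thus Eq. (18) holds with $\delta=\min\{1/4,\ \varepsilon/(1+\varepsilon)\}$.

## Appendix B

We verify the hypotheses of Theorem 2 in the two cases used above. In both we use
$$1-|f(e^{i\theta})|\ge\tfrac12\,\mathbb E[1-\cos(\theta(\xi-\xi'))]\ge\mathbb P(\xi=0)\,\mathbb E[1-\cos(\theta\xi)].\tag{B1}$$

**Finite variance (Sec. 3.5).** The ratio $[(1-y)^k-1+ky]/y^2$ lies between 0 and $k(k-1)/2$, and tends to the latter as $y\to0$. The variables $\xi^2$ are uniformly integrable. With $A=\sigma^2L/2$, this gives $\psi_L(x)\to x^2-2P_ex$.

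The limiting law has mean 1 and positive variance, so it charges 0. In Eq. (B1), retain finitely many of its atoms with greatest common divisor $d$. This gives $1-|f(e^{i\theta})|\ge c\theta^2$ on $|\theta|\le\pi/d$ for large $L$. Since $N=2A^2/\sigma^2$, Eq. (12) follows.

**Stable offspring (Sec. 4.1).** Here $m=1$ and $N=1/\chi(1/A)$. The bound $\chi(x)\ge\chi(1)x^2$ gives $A\ge\chi(1)L$.

For $|\theta|$ below some $\theta_0>0$, Eq. (B1) gives
$$1-|f(e^{i\theta})|\ge c\,\theta^2\,\mathbb E[\xi^2;\xi\le1/|\theta|]\ge c\,\chi(|\theta|).$$
By Potter's bounds [16], $N\chi(|\theta|)\ge c(A|\theta|)^{(1+\alpha)/2}$ for $1/A\le|\theta|\le\theta_0$. For $\theta_0\le|\theta|\le\pi/d$, the quantity $1-|f(e^{i\theta})|$ is bounded away from zero, and $N\ge cA^{(1+\alpha)/2}$. So Eq. (12) holds for small $\varepsilon$.
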